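\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumptions}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Np}{\mathcal{N}^{\perp}}
\newcommand{\bD}{\overline{\nabla}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\bRic}{\overline{\operatorname{Ric}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Conformally Induced Mean Curvature Flow]{A Short Proof of Convergence for the Conformally Induced Mean Curvature Flow}
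\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Flynn and Reznikov on the long time existence and convergence of the mean curvature type flow induced by a conformal Killing vector field $X$. The main observation is that a small multiple of $|X|^{2}$ is a lower barrier for the support function. It replaces the mean curvature estimates of the earlier proof and its appeal to the convergence theorem of Li and Pan. The argument needs neither the Ricci curvature hypotheses nor the integrability hypothesis of the original theorem, and it shows that the flow converges exponentially to a leaf of the underlying foliation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to show that a hypersurface has least area for the volume it encloses is to deform each competitor into it by a flow that keeps the volume fixed and never increases the area. The work then lies in proving that the flow exists for all time and converges. For the flow of Flynn and Reznikov \cite{FR}, we reduce this work to a single barrier argument and standard parabolic theory.

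The first flow of the kind considered here is due to Guan and Li \cite{GL}. Given a vector field $X$ on $(N^{n+1},\overline g)$ with $\mathcal L_{X}\overline g=2\varphi\overline g$, it reads
\begin{equation}\label{eq:GL}
  \frac{\p F}{\p t}=(n\varphi-uH)\nu,\qquad u=\gen{X,\nu},
\end{equation}
where $\nu$ is the outward unit normal and $H$ is the mean curvature. A hypersurface is \emph{strictly starshaped} relative to $X$ if its support function $u$ is positive. Guan and Li treated the radial field of a space form, and Guan, Li and Wang \cite{GLW} treated warped products.

\begin{theoremalph}[Guan--Li--Wang]
Let $\overline g=dr^{2}+\phi(r)^{2}\tilde g$ be a warped product over a closed manifold of dimension $n\geq2$, and let $X=\phi\,\p_{r}$. If $\Ric_{\tilde g}\geq(n-1)K\tilde g$ and $0\leq(\phi')^{2}-\phi\phi''\leq K$ for some $K>0$, then \eqref{eq:GL} deforms every smooth graph, exponentially fast, to a level set of $r$.
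\end{theoremalph}

Jiayu Li and Pan \cite{LP} went on to conformal fields that need not be closed.

\begin{theoremalph}[Li--Pan]\label{thm:LP}
Let $X$ be a complete conformal Killing field with $\varphi>0$ and $\varphi^{2}-X(\varphi)>0$. Suppose that, where $X\neq0$, it points in a direction of least Ricci curvature and is normal to a foliation by closed level sets of $|X|/\varphi$. Then the solution of \eqref{eq:GL} issuing from a closed embedded strictly starshaped hypersurface exists for all time. Its limit is totally umbilical, with normal of least Ricci curvature.
\end{theoremalph}

Flynn and Reznikov allowed $X$ to have a rotational part as well, which admits spiralling initial data. Their setting is the following. Let $U$ be an open subset of $(N^{n+1},\overline g)$, $n\geq2$, and let $\mathfrak F$ be a foliation of $U$ by compact connected hypersurfaces. Split a vector field $X$ on $U$ as $X^{\top}+X^{\perp}$, with $X^{\top}$ tangent and $X^{\perp}$ normal to the leaves. We number the hypotheses as in \cite{FR}.

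\begin{assumption}\label{ass}
The data $(N,U,\mathfrak F,X)$ satisfy the following on $U$.
\begin{enumerate}[(i)]
  \item $\mathcal L_{X}\overline g=2\varphi\overline g$ for a function $\varphi$.
  \item $\varphi>0$, and $X^{\perp}$ has no zeros.
  \item The leaves are strictly starshaped, so their outward normal is $\Np=X^{\perp}/|X^{\perp}|$.
  \item $\lambda=|X^{\perp}|^{2}/\varphi^{2}$ is constant on every leaf.
  \item The function $\Lambda$ defined by $\bD\lambda=2\Lambda X^{\perp}$ is positive.
  \item $\Lambda\varphi^{3}-X^{\top}(\varphi)>0$.
  \item $\mathcal L_{X^{\top}}\overline g=0$.
  \item The orthogonal complement of $X^{\top}$ is integrable where $X^{\top}\neq0$.
  \item $\Np$ is a direction of least Ricci curvature.
  \item So is $X^{\top}/|X^{\top}|$, where $X^{\top}\neq0$.
\end{enumerate}
\end{assumption}

Fix a smooth nonincreasing function $\Xi:[0,\infty)\to[0,1]$ with $\Xi(0)=1$ and $\Xi=0$ on $[1,\infty)$. The flow of \cite{FR} switches off the rotational part over a time $T_{0}$:
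\begin{equation}\label{eq:flow}
  \frac{\p F}{\p t}=(n\varphi-uH)\nu,\qquad u=\gen{X_{t},\nu},\qquad X_{t}=X^{\perp}+\Xi(t/T_{0})X^{\top}.
\end{equation}
We prove their main theorem \cite[Theorem 1.1]{FR} in the following stronger form, which also contains \cite[Corollary 1.2]{FR} and Theorem \ref{thm:LP}. Hypersurfaces are taken to be connected; otherwise one argues on each component.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{ass}(i)--(vii) hold, and let $\Sigma_{0}\subset U$ be a closed embedded hypersurface that is strictly starshaped relative to $X$. If $T_{0}=T_{0}(\Sigma_{0})$ is large enough, then \eqref{eq:flow} has a smooth solution $\Sigma_{t}$, $0\leq t<\infty$, starting at $\Sigma_{0}$, and $\Sigma_{t}$ converges exponentially in $C^{\infty}$ to a leaf $\Sigma_{\infty}$ of $\mathfrak F$. In particular, $\Sigma_{\infty}$ is totally umbilical and its unit normal satisfies
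\[
  \bRic(\nu_{\infty},\nu_{\infty})=\bRic(\Np,\Np),
\]
which under (ix) is the least Ricci curvature.
\end{theorem}

The Ricci hypotheses are needed only for the monotonicity of area. We thus recover the isoperimetric inequality of \cite{FR}, without (viii).

\begin{corollary}\label{cor:iso}
In Theorem \ref{thm:main}, assume also (ix) and (x), and measure enclosed volumes from a fixed leaf. Then the leaf $\Sigma_{\infty}$ encloses the same volume as $\Sigma_{0}$, and their areas satisfy $A(\Sigma_{\infty})\leq A(\Sigma_{0})$. In case of equality, $\Sigma_{0}$ is totally umbilical and its normal has least Ricci curvature.
\end{corollary}

The obstacle in Theorem \ref{thm:main} is a term $-2\varphi Hu$ in the evolution of $u$, which could drive $u$ to zero where $H$ is large. In \cite{FR} (see also \cite{Rez}) it is handled by deriving curvature identities for $X^{\perp}$ and $X^{\top}$, computing the evolution of $H$, and proving $H\leq a+bt$. This carries the flow to time $T_{0}$, where Theorem \ref{thm:LP} is invoked. That theorem rests on a second, time-independent bound for $H$, and it identifies the limit through the monotonicity of area. A further argument in \cite{FR} shows that the limit is a leaf.

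We cancel the term instead of estimating it. Conformality gives $X_{t}(|X_{t}|^{2})=2\varphi|X_{t}|^{2}$, and as a result the evolution of $|X_{t}|^{2}$ contains the matching term $-2\varphi H|X_{t}|^{2}$. The two cancel wherever $u=\e|X_{t}|^{2}$, and the maximum principle yields
\[
  u>\e|X_{t}|^{2}\quad\text{for all }t\geq0.
\]
The ambient curvature enters only through bounded error terms, which we never compute. The flow is then a uniformly parabolic scalar equation that has the constants as solutions, and the Harnack inequality makes it converge to one of them. Apart from the maximum principle and the basic formulas of hypersurface geometry, we use only the two classical parabolic results stated in the Appendix.

The closest precedent for the barrier is the gradient estimate of \cite[Section 3]{GLW}. For a graph $r=\rho$ in a warped product, it applies the maximum principle to $|\tilde\nabla\rho|^{2}$, which equals $|X|^{4}/u^{2}-|X|^{2}$, and it needs no bound on $H$. Direct estimates were also given by Li and Pan \cite[Section 6]{LP} for closed fields, and by Wang and Xia \cite{WX} for a particular non-closed field on the Euclidean ball. The choice of $T_{0}$ is that of \cite{FR}, and our formula for $u$ is a coarse version of those in \cite{GLW,LP,FR}. Graphs along the integral curves of a conformal field appear in \cite[Appendix]{FR}, and in Junfang Li's work \cite{Li} on an inverse curvature flow with spiralling Euclidean data. Deducing convergence from the Harnack inequality is a classical device; see for example \cite{Cao}.

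The paper is arranged as follows. Section \ref{sec:prelim} sets up coordinates, Section \ref{sec:evol} proves the barrier estimate, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Corollary \ref{cor:iso} is proved in Section \ref{sec:iso}, and Section \ref{sec:example} gives an example.

\section{Preliminaries}\label{sec:prelim}

From now on Assumptions \ref{ass}(i)--(vii) hold, and $U$ is replaced by its component containing $\Sigma_{0}$. Ambient objects carry a bar. On a hypersurface, $g$ is the induced metric, $\{e_{i}\}$ is an orthonormal frame, $h_{ij}=\gen{\bD_{e_{i}}\nu,e_{j}}$ and $H=\Tr h$. By (i) and (vii), each of the fields $X_{t}$, including $X^{\perp}$, satisfies
\begin{equation}\label{eq:conf}
  \gen{\bD_{Y}X_{t},W}+\gen{\bD_{W}X_{t},Y}=2\varphi\gen{Y,W},
  \qquad X_{t}(|X_{t}|^{2})=2\varphi|X_{t}|^{2},
\end{equation}
the second identity being the case $Y=W=X_{t}$ of the first.

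Let $X'=X_{t}-u\nu$ be the part of $X_{t}$ tangent to the hypersurface. By \eqref{eq:conf}, the symmetric part of $\nabla X'$ is $\varphi g-uh$. Hence, for every symmetric tensor $B$,
\begin{equation}\label{eq:div}
  \Div(BX')=(\Div B)(X')+\varphi\Tr B-u\gen{B,h}.
\end{equation}
We also recall the contracted Codazzi equation $\Div h=dH+\bRic(\nu,\cdot)$.

\begin{proposition}\label{prop:leaves}
Every leaf is totally umbilical and satisfies $n\varphi-uH=0$ for all $t$. Moreover, $\varphi^{2}-X^{\perp}(\varphi)$ and $\varphi^{2}-X(\varphi)$ are positive on $U$.
\end{proposition}

\begin{proof}
On a leaf, $u=|X^{\perp}|$ and $uh_{ij}=\gen{\bD_{e_{i}}X^{\perp},e_{j}}$. As $h$ is symmetric, \eqref{eq:conf} gives $uh=\varphi g$. Next, differentiating $\lambda=|X^{\perp}|^{2}/\varphi^{2}$ along $X^{\perp}$ and using \eqref{eq:conf} gives $\Lambda\varphi^{3}=\varphi^{2}-X^{\perp}(\varphi)$. So the two inequalities are (v) and (vi).
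\end{proof}

The next statement uses only that $\lambda$ is a submersion which is constant on the compact leaves.

\begin{proposition}\label{prop:coords}
Let $S$ be a leaf, let $I=\lambda(U)$, and let $Z$ be a vector field on $U$ with $Z(\lambda)=1$ and flow $\psi_{s}$. Then
\[
  \Phi:S\times I\to U,\qquad \Phi(x,z)=\psi_{z-\lambda(S)}(x),
\]
is a diffeomorphism, and $\Phi(S\times\{z\})=\{\lambda=z\}$ is a leaf for each $z\in I$. Every closed embedded hypersurface $\Sigma\subset U$ transverse to $Z$ is the image under $\Phi$ of the graph of a smooth function $S\to I$.
\end{proposition}

\begin{proof}
Since $S$ is compact, the values of $z$ for which $\Phi(\cdot,z)$ is defined on all of $S$ form an open interval $I_{S}$. We have $\lambda(\Phi(x,z))=z$, so $\Phi$ is an injective local diffeomorphism on $S\times I_{S}$. Each slice $\Phi(S\times\{z\})$ is a closed connected hypersurface on which $\lambda$ is constant, hence a leaf. The image $U_{S}$ of $\Phi$ is thus an open union of leaves, and $U_{S'}=U_{S}$ for every leaf $S'\subset U_{S}$ by the group law. The sets $U_{S}$ therefore partition the connected set $U$, so $U_{S}=U$ and $I_{S}=I$.

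By transversality and compactness, the projection $\Phi^{-1}(\Sigma)\to S$ is a finite covering. Its sheets do not meet, so choosing the highest point of each fibre defines a continuous section. Since $\Sigma$ is connected, there is only one sheet.
\end{proof}

Put $\beta=X^{\perp}(\lambda)=2\Lambda|X^{\perp}|^{2}>0$ and fix a leaf $S$. Proposition \ref{prop:coords} applies to $Z_{t}=X_{t}/\beta$. It gives diffeomorphisms $\Phi_{t}:S\times I\to U$ that depend smoothly on $t$ and are independent of $t$ for $t\geq T_{0}$. It also shows that
\[
  \K=\Big\{\min_{\Sigma_{0}}\lambda\leq\lambda\leq\max_{\Sigma_{0}}\lambda\Big\}\subset U
\]
is compact.

We can now choose $T_{0}$. Let $\mu>0$ be a lower bound on $\K$ for both $\varphi^{2}-X^{\perp}(\varphi)$ and $\varphi^{2}-X(\varphi)$, and fix any $T_{0}>0$ with
\[
  \delta:=n\mu-T_{0}^{-1}\sup|\Xi'|\,\max_{\K}|X^{\top}|>0.
\]
Write $\dot X_{t}=T_{0}^{-1}\Xi'(t/T_{0})X^{\top}$. Since $X_{t}$ is a convex combination of $X^{\perp}$ and $X$,
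\begin{equation}\label{eq:delta}
  n\big(\varphi^{2}-X_{t}(\varphi)\big)-|\dot X_{t}|\geq\delta\qquad\text{on }\K,\text{ for all }t\geq0.
\end{equation}

\section{Evolution Equations}\label{sec:evol}

We look for $\Sigma_{t}$ as the image of $G(x,t)=\Phi_{t}(x,\rho(x,t))$, so that $\rho=\lambda\circ G$. Any such graph is embedded and transverse to $X_{t}$, and we orient it so that $u>0$. By Proposition \ref{prop:coords}, $\Sigma_{0}$ is the graph of some $\rho_{0}$. Let $D$ be the Levi-Civita connection of the fixed leaf $S$.

\begin{proposition}[Evolution equation for $\rho$]\label{prop:rho}
The graphs $\Sigma_{t}$ move with normal speed $n\varphi-uH$ if and only if
\begin{equation}\label{eq:rho}
  \p_{t}\rho=a^{ij}(x,t,\rho,D\rho)D_{i}D_{j}\rho+b(x,t,\rho,D\rho).
\end{equation}
Here $a^{ij}=ug^{ij}$ is positive definite, $a^{ij}$ and $b$ are smooth functions of their arguments that do not depend on $t$ for $t\geq T_{0}$, and $b(x,t,z,0)=0$.
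\end{proposition}

\begin{proof}
In local coordinates on $S$,
\begin{equation}\label{eq:dG}
  \p_{i}G=\p_{i}\Phi_{t}+(D_{i}\rho)Z_{t},\qquad
  \p_{t}G=\p_{t}\Phi_{t}+(\p_{t}\rho)Z_{t},\qquad
  \gen{Z_{t},\nu}=u/\beta.
\end{equation}
So $g_{ij}$, $\nu$ and $u$ are smooth functions of $(x,t,\rho,D\rho)$. Up to adding functions of this kind, $h_{ij}=-\gen{\bD_{i}\p_{j}G,\nu}$ equals $-(u/\beta)D_{i}D_{j}\rho$, and $\gen{\p_{t}G,\nu}$ equals $(u/\beta)\p_{t}\rho$. Dividing the equation $\gen{\p_{t}G,\nu}=n\varphi-uH$ by $u/\beta$ gives \eqref{eq:rho}. A constant $\rho$ describes a fixed leaf, which solves the flow by Proposition \ref{prop:leaves}. Hence $b(x,t,z,0)=0$.
\end{proof}

Let $\rho$ be the solution of \eqref{eq:rho} with initial value $\rho_{0}$, on its maximal interval $[0,T)$; see Theorem \ref{thm:quasi}. Composing $G$ with the isotopy of $S$ that cancels the tangential part of $\p_{t}G$ gives a solution $F$ of \eqref{eq:flow} on $[0,T)$. Because $b(x,t,z,0)=0$, we may read \eqref{eq:rho} as a linear equation with no zeroth order term:
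\begin{equation}\label{eq:linear}
  \p_{t}\rho=a^{ij}D_{i}D_{j}\rho+b^{i}D_{i}\rho,\qquad
  b^{i}=\int_{0}^{1}\frac{\p b}{\p p_{i}}(x,t,\rho,sD\rho)\,ds.
\end{equation}
The maximum principle then gives the $C^{0}$ estimate.

\begin{corollary}\label{cor:C0}
The function $m(t)=\min_{S}\rho(\cdot,t)$ is nondecreasing and $M(t)=\max_{S}\rho(\cdot,t)$ is nonincreasing. In particular, $\Sigma_{t}\subset\K$.
\end{corollary}

For the gradient estimate we work in the parametrization $F$, with the operator
\[
  Lw=\p_{t}w-u\Delta_{g}w-HX'(w).
\]
In the rest of this section, $C$ and the constants in $O(\cdot)$ depend only on $\Xi$, $T_{0}$ and the ambient data on $\K$. Note that $0<u\leq|X_{t}|\leq C$.

\begin{proposition}[Evolution equations for $u$ and $|X_{t}|^{2}$]\label{prop:uq}
Let $q=|X_{t}|^{2}$. Along the flow,
\begin{align}
  (L+2\varphi H)u&=n\big(\varphi^{2}-X_{t}(\varphi)\big)+\gen{\dot X_{t},\nu}+u^{2}|h|^{2}+O(u),\label{eq:Lu}\\
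  (L+2\varphi H)q&=O(1+u|h|).\label{eq:Lq}
\end{align}
\end{proposition}

\begin{proof}
Let $f=n\varphi-uH$. Since $\p_{t}\nu=-\nabla f$ and $\gen{\bD_{\nu}X_{t},\nu}=\varphi$,
\begin{align*}
  \p_{t}u&=\gen{\dot X_{t},\nu}+\varphi f-X'(f)\\
  &=\gen{\dot X_{t},\nu}+n\big(\varphi^{2}-X_{t}(\varphi)\big)-\varphi Hu+HX'(u)+uX'(H)+nu\,\nu(\varphi).
\end{align*}
Next, $\nabla_{i}u=\gen{\bD_{e_{i}}X_{t},\nu}+h(e_{i},X')$. By \eqref{eq:conf}, the first term has divergence
\[
  \gen{\bD^{2}_{e_{i},e_{i}}X_{t},\nu}-H\gen{\bD_{\nu}X_{t},\nu}+h_{ij}\gen{\bD_{e_{i}}X_{t},e_{j}}
  =O(1)-\varphi H+\varphi H=O(1).
\]
For the second term we use \eqref{eq:div} with $B=h$ and the Codazzi equation. This gives
\[
  \Delta_{g}u=X'(H)+\varphi H-u|h|^{2}+O(1),
\]
and \eqref{eq:Lu} follows.

As $q$ is the restriction of a smooth ambient function,
\[
  \p_{t}q=-uH\nu(q)+O(1),\qquad \Delta_{g}q=-H\nu(q)+O(1),
\]
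so $\p_{t}q-u\Delta_{g}q=O(1)$. By \eqref{eq:conf}, $HX'(q)=2\varphi Hq-uH\nu(q)$. This proves \eqref{eq:Lq}.
\end{proof}

\begin{corollary}\label{cor:C1}
There is $\e>0$ such that $u>\e|X_{t}|^{2}$ on $\Sigma_{t}$ for all $t\in[0,T)$. Consequently $|D\rho|$ is bounded on $S\times[0,T)$.
\end{corollary}

\begin{proof}
For small $\e$, the function $w=u-\e q$ is positive on $\Sigma_{0}$. Suppose it vanishes somewhere, and consider a zero at the first such time. There $w=0$, $\nabla w=0$, $\Delta_{g}w\geq0$ and $\p_{t}w\leq0$, and also $u=\e q\leq C\e$. Proposition \ref{prop:uq} and \eqref{eq:delta} give
\[
  0\geq(L+2\varphi H)w\geq\delta+u^{2}|h|^{2}-C\e(1+u|h|)\geq\delta-C\e-\tfrac14C^{2}\e^{2}.
\]
Since $C$ and $\delta$ are independent of $\e$ and of the time, this is impossible for small $\e$.

Thus $u\geq\e\min_{\K}|X^{\perp}|^{2}>0$. Pairing the first formula of \eqref{eq:dG} with $\nu$ gives $D_{i}\rho=-\beta\gen{\p_{i}\Phi_{t},\nu}/u$, so $|D\rho|\leq C/u$ is bounded.
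\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Corollaries \ref{cor:C0} and \ref{cor:C1}, $\rho$ stays in a compact subset of $I$ and $|D\rho|$ is bounded. Theorem \ref{thm:quasi} shows that $T=\infty$ and that all derivatives of $\rho$ are bounded uniformly in time.

The same two bounds make \eqref{eq:linear} uniformly parabolic, with bounded coefficients, on $S\times[0,\infty)$. Let $\omega=M-m$. For $\tau\geq0$, the function $\rho-m(\tau)$ is a nonnegative solution of \eqref{eq:linear} on $S\times[\tau,\infty)$. Corollary \ref{cor:C0} and the Harnack inequality (Theorem \ref{thm:harnack}) give
\[
  \omega(\tau+2)\leq M(\tau+1)-m(\tau)\leq C_{0}\big(m(\tau+2)-m(\tau)\big)\leq C_{0}\big(\omega(\tau)-\omega(\tau+2)\big),
\]
with $C_{0}$ independent of $\tau$. Hence $\omega(\tau+2)\leq\frac{C_{0}}{C_{0}+1}\,\omega(\tau)$, and $\rho$ converges uniformly and exponentially to the constant $z_{\infty}=\lim m=\lim M\in I$. By interpolation with the derivative bounds, the convergence is exponential in every $C^{k}(S)$.

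Since $\Phi_{t}$ is independent of $t$ for $t\geq T_{0}$, the hypersurfaces $\Sigma_{t}$ converge exponentially in $C^{\infty}$ to the leaf $\Sigma_{\infty}=\{\lambda=z_{\infty}\}$. Its unit normal is $\Np$, and it is totally umbilical by Proposition \ref{prop:leaves}. \qed

\section{The Isoperimetric Inequality}\label{sec:iso}

Corollary \ref{cor:iso} follows from the Minkowski identities, as in \cite{GL,GLW,LP,FR}. Both identities are cases of \eqref{eq:div}.

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Let $V(t)$ and $A(t)$ be the enclosed volume and the area of $\Sigma_{t}$. With $B=g$, \eqref{eq:div} reads $\Div X'=n\varphi-uH$. Therefore
\[
  V'(t)=\int_{\Sigma_{t}}\Div X'=0,\qquad A'(t)=\int_{\Sigma_{t}}H\Div X'=-\int_{\Sigma_{t}}X'(H).
\]
With $B=\mathring h=h-\frac{H}{n}g$, it gives
\[
  \frac{n-1}{n}\int_{\Sigma_{t}}X'(H)=\int_{\Sigma_{t}}\Big(u|\mathring h|^{2}-\bRic(\nu,X')\Big).
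\]
Let $\kappa$ be the least eigenvalue of $\bRic$ at a given point. By (ix) and (x), both $X^{\perp}$ and $X^{\top}$ lie in its eigenspace, so $\bRic(\nu,X')=u\big(\kappa-\bRic(\nu,\nu)\big)$. Thus
\[
  A'(t)=-\frac{n}{n-1}\int_{\Sigma_{t}}u\Big(|\mathring h|^{2}+\bRic(\nu,\nu)-\kappa\Big)\leq0.
\]
Letting $t\to\infty$ proves the inequality. Equality forces $A'(0)=0$, so that $\mathring h=0$ and $\bRic(\nu,\nu)=\kappa$ on $\Sigma_{0}$.
\end{proof}

\section{Example}\label{sec:example}

Let $(S^{n},\tilde g)$ be any closed connected manifold and let $W$ be a Killing field on it, possibly zero. Consider the cone
\[
  U=(0,\infty)\times S,\qquad \overline g=dr^{2}+r^{2}\tilde g,\qquad X=r\p_{r}+W,
\]
foliated by the level sets of $r$. Here $\varphi=1$, $\lambda=r^{2}$ and $\Lambda=1$, so (i)--(vii) hold and Theorem \ref{thm:main} applies. By contrast, (ix) holds only when $\Ric_{\tilde g}\geq(n-1)\tilde g$.

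If $S$ is the unit sphere, then $U=\R^{n+1}\setminus\{0\}$ and $X=x+Qx$ with $Q$ skew-symmetric. Corollary \ref{cor:iso} applies for every $Q$, whereas (viii) requires $Q$ to have rank at most two. Taking $Q=0$, a round sphere centred near the origin but not at it is strictly starshaped and gives equality in Corollary \ref{cor:iso}, although it is not a leaf. So the assertion in \cite[Theorem 1.3]{FR} that only leaves give equality needs an extra hypothesis. By Corollary \ref{cor:iso} it suffices, as in \cite{LP}, that $\pm\Np$ be the only directions of least Ricci curvature.

\section{Appendix}

We state the two classical results used above. In both, $S$ is a closed connected Riemannian manifold with Levi-Civita connection $D$.

\begin{theorem}\label{thm:quasi}
Let $I$ be an open interval. Let $a^{ij}(x,t,z,p)$ and $b(x,t,z,p)$ be smooth for $(x,p)\in T^{*}S$, $t\geq0$ and $z\in I$, and independent of $t$ for large $t$, with $a^{ij}$ positive definite. For every smooth $\rho_{0}:S\to I$, the equation
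\[
  \p_{t}\rho=a^{ij}(x,t,\rho,D\rho)D_{i}D_{j}\rho+b(x,t,\rho,D\rho)
\]
has a unique smooth solution with initial value $\rho_{0}$ on a maximal interval $[0,T)$, $T>0$. If $\rho$ stays in a compact subset of $I$ and $|D\rho|$ is bounded, then $T=\infty$ and every derivative of $\rho$ is bounded on $S\times[0,\infty)$.
\end{theorem}

This is short time existence \cite[Chapter 15]{Tay} together with the interior H\"older estimate for the gradient \cite[Chapter VI, Theorem 1.1]{LSU} and the interior Schauder estimates \cite[Chapter IV, Theorem 10.1]{LSU}, applied on coordinate cylinders of a fixed size. The same two estimates are used in \cite{FR}.

\begin{theorem}\label{thm:harnack}
Let $v\geq0$ be a smooth solution of $\p_{t}v=a^{ij}D_{i}D_{j}v+b^{i}D_{i}v$ on $S\times[\tau,\infty)$. Suppose that the eigenvalues of $(a^{ij})$ lie in $[\theta,\theta^{-1}]$ and that $|(b^{i})|\leq\theta^{-1}$, for some $\theta>0$. Then
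\[
  \max_{S}v(\cdot,\tau+1)\leq C_{0}\min_{S}v(\cdot,\tau+2),
\]
where $C_{0}$ depends only on $S$ and $\theta$.
\end{theorem}

This is the Harnack inequality of Krylov and Safonov \cite{KS} (see also \cite[Chapter VII]{Lie}), chained over a finite cover of $S$ by coordinate balls.

\end{document}
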